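\documentclass[prd,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Exact bounds on fermion masses in warped 5D Higgsless theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study a five dimensional $SU(2)$ theory with bulk fermions, an arbitrary warp factor
and an arbitrary bulk mass profile. It is known that, at lowest order in the fermion
mixings, a local cancellation of the $\eps_3$ parameter leaves the fermions massless.
We replace this statement by bounds which hold at tree level to all orders in the mixings
and do not need a local cancellation. Let $\delta$ be the relative strength of the contact
interaction mediated by the heavy charged vectors, and $\kappa$ the coefficient of the
fifth derivative in the fermion action. In every smooth metric the largest fermion mass
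compatible with a vanishing $\eps_3$ behaves as
$\kappa M_W[5/\ln(1/\delta)]^{1/2}$ for $\delta\to0$. For monotonic backgrounds we give
bounds with explicit, metric independent constants. If the cancellation is only global, we
find the largest mass over all bulk profiles: for heavy resonances it is
$\sqrt{3/8}\,\kappa M_W$ in flat space and $\kappa M_W/\sqrt2$ in the Randall-Sundrum
metric. With a Higgs field on the infrared brane, local cancellation gives an exact sum
rule relating the fermion spectrum to the $hWW$ coupling.
\end{abstract}
\maketitle

\section{Introduction}
\label{s1}

In Higgsless models \cite{Csaki1,Csaki2} the electroweak symmetry is broken by boundary
conditions in an extra dimension. After deconstruction \cite{ACG,HPW} these theories take
the form of linear moose models. Their Kaluza-Klein (KK) vector bosons postpone the
violation of unitarity in $WW$ scattering, but they also give a large positive
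contribution to $\eps_3$ \cite{BPR,BPRS}. This contribution can be compensated by letting
the left-handed fermions spread into the bulk \cite{CCGT,FGS}. The compensation may be
global, which is a single integral condition, or local, which fixes the whole fermion
profile \cite{Playing,Ideal,Ideal5}. In the second case, known as ideal delocalization,
the light fermions decouple from all the heavy charged vectors.

Bechi, Casalbuoni, De Curtis and Dominici \cite{BCDD} showed, at lowest order in the
fermion mixings, that local cancellation leaves the fermions massless in any warped
metric. They then imposed a global cancellation, with a constant bulk mass, in the flat and
Randall-Sundrum (RS) metrics. As in the flat analysis of \cite{FS}, they obtained the top
mass by multiplying the fifth derivative in the fermion action by a factor
$\kappa\sim10$. The model was later treated holographically in \cite{Holo}. Ideal
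delocalization with massive fermions is possible on a moose with three sites
\cite{Three}, and loop constraints on longer chains were derived in \cite{CDF}. A
covariant origin for species dependent factors such as $\kappa$ has recently been proposed
in \cite{RR}. To our knowledge two questions have remained open. How large a mass is
allowed when the cancellation is only approximately local? Can a better choice of the bulk
mass profile remove the need for a large $\kappa$?

The purpose of this paper is to answer these questions. We work at tree level, with no
expansion in the fermion mixings or in the ratio of $M_W$ to the KK scale, except where a
limit is stated.

We first prove the result of \cite{BCDD} to all orders, and show that it is the endpoint of
an exact sum rule, eq.~(\ref{sumrule}), which holds when a Higgs field lives on the
infrared (IR) brane. We then let the heavy vectors couple to the fermions, and measure the
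departure from local cancellation by the strength $\delta$ of the resulting contact
interaction. Our main result is eq.~(\ref{law}): the largest allowed mass vanishes only as
$[\ln(1/\delta)]^{-1/2}$, with a coefficient which is the same in all smooth metrics. The
obstruction found in \cite{BCDD} is therefore harmless for fermions much lighter than the
$W$. For the top quark, instead, an obstruction survives far from local cancellation. It is
expressed by eq.~(\ref{linear}), valid in all monotonic backgrounds, and by
eq.~(\ref{global}), which is optimal in each metric when the resonances are heavy.

Sections \ref{s2} and \ref{s3} describe the gauge and the fermion sectors. In
section~\ref{s4} the heavy modes are eliminated exactly. The bounds, and the profiles which
saturate them, are derived in section~\ref{s5}. Section~\ref{s6} contains our conclusions.

\section{Review of the model: gauge sector}
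\label{s2}

We use the model of \cite{FGS,FS,BCDD}. The metric is
\be
ds^2=e^{-2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu-dz^2),\qquad 0\le z\le L=\pi R,\qquad A(0)=0 .
\ee
An $SU(2)$ gauge field with coupling $g_5(z)$ propagates in the bulk. It has a kinetic term
with coupling $\tilde g$ at $z=0$, and its charged components vanish at $z=L$. The $U(1)$
kinetic term at $z=L$ affects neither the charged sector nor the fermion masses. The
background enters the charged sector through
\be
w(z)=\frac{e^{-A(z)}}{g_5^2(z)},\qquad
d\mu=\Big[\frac{\delta(z)}{\tilde g^2}+w(z)\Big]dz .
\ee
Unless otherwise stated, $w$ is positive and continuously differentiable on $[0,L]$, and
we call such a background smooth. We call it monotonic if $w$ is also non-increasing. The
flat and RS backgrounds of \cite{BCDD} are monotonic for both choices of $g_5(z)$ made
there.

The charged modes $\chi_n$, with masses $M_0=M_W<M_1<\dots$, satisfy
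\be
-w\chi_n'(z)=M_n^2\int_{[0,z]}\chi_n\,d\mu,\qquad \chi_n(L)=0,\qquad
\int\chi_n\chi_m\,d\mu=\delta_{nm}.
\label{gmodes}
\ee
The $W$ profile $\chi_0$ is positive and strictly decreasing. We set
\be
\chi(z)=\frac{\chi_0(z)}{\chi_0(0)},\qquad y=1-\chi,\qquad F(z)=\int_{[0,z]}\chi\,d\mu .
\ee
The ideal fermion distribution \cite{Ideal} is the probability measure
$d\nu_*=\chi\,d\mu/F(L)$. Its bulk density is $b_*=w\chi/F(L)$ and its cumulative
distribution is $N_*=F/F(L)$. Eq.~(\ref{gmodes}) gives $-w\chi'=M_W^2F$, that is
\be
\frac{N_*}{b_*}=-\frac1{M_W^2}\frac{\chi'}{\chi}.
\label{key}
\ee
Notice that $w$ has dropped out of this relation. This is the origin of the metric
independence of several results below.

We shall also need
\be
s_*=\int y\,d\nu_*,\qquad I_*=\int\ln\frac1\chi\,d\nu_*,\qquad
g_*=\int\chi_0\,d\nu_*=\Big(\int\chi_0\,d\mu\Big)^{-1}.
\label{stars}
\ee
Here $g_*=\chi_0(0)(1-s_*)$ is the $W$ coupling of an ideally delocalized fermion, and
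$g_*^2=(1-s_*)/F(L)$. Since $F(L)\ge1/\tilde g^2$, both $s_*$ and $I_*$ are smaller than
$\tilde g^2\int w\,dz$, which is the small parameter of the usual expansion.

In section~\ref{s5a} only, we shall also let the breaking at $z=L$ come from a Higgs
doublet with expectation value $v_0$, as in \cite{Gaugephobic}. The Dirichlet condition is
then replaced by $-w\chi_n'(L)=v_0^2\chi_n(L)/4$, while eqs.~(\ref{key}) and
(\ref{stars}) are unchanged. The $hWW$ vertex is $v_0\chi_0(L)^2/2$. We denote by $c_V$
its ratio to the standard value $g_*M_W$. Eq.~(\ref{gmodes}) at $z=L$ gives
$v_0^2\chi_0(L)/4=M_W^2/g_*$, and eliminating $v_0$ we get
\be
c_V^{2/3}=\frac{\chi_0(L)}{g_*}=\frac{\chi(L)}{1-s_*}.
\label{cV}
\ee
The Higgsless model is the limit $c_V\to0$.

\section{Review of the model: fermion sector}
\label{s3}

After the rescaling $\psi\to e^{2A}\psi$, the fermion action of \cite{FS,BCDD} for one
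flavour can be written, in the unitary gauge, as
\begin{align}
S=\int d^4x\Big\{&\int_0^Ldz\,\Big[i\bar\psi\gamma^\mu D_\mu\psi
+\big(\bar\psi_R(\kappa\partial_z+M(z))\psi_L+{\rm h.c.}\big)\Big]\nonumber\\
&+\frac{i}{t_L^2}\bar\psi_L\gamma^\mu D_\mu\psi_L\Big|_{z=0}
+i\bar q_R\gamma^\mu D_\mu q_R-\kappa t_R\big(\bar q_R\psi_L(L)+{\rm h.c.}\big)\Big\},
\end{align}
where $q_R$ is an $SU(2)$ singlet on the right brane. Five dimensional Lorentz invariance
corresponds to $\kappa=1$. In \cite{BCDD} one has $M(z)=Me^{-A(z)}$; we allow any
continuous function. As in that paper, $M(z)$ and $t_L$ are common to all flavours and
$t_R$ is flavour dependent. A mode of mass $m$ obeys
\begin{align}
\kappa f_L'+Mf_L&=-mf_R, & \kappa f_R'-Mf_R&=mf_L,\nonumber\\
\kappa f_R(0)&=mf_L(0)/t_L^2, & \kappa f_L(L)&=mf_R(L)/t_R^2 .
\label{fmodes}
\end{align}

Let us define
\be
b(z)=b(0)\exp\Big[-\frac2\kappa\int_0^zM\,dt\Big],\qquad
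d\nu=\Big[\frac{b(0)}{t_L^2}\delta(z)+b(z)\Big]dz,\qquad N(z)=\int_{[0,z]}d\nu ,
\ee
with $b(0)$ fixed by $N(L)=1$. Then $\nu$ is the distribution of a massless left-handed
fermion, and $b$ is the function $b^L$ of \cite{BCDD} after wave function renormalization.
Conversely, every positive $C^1$ function $b$ with $\int b\,dz<1$ arises from a suitable
choice of $M(z)$ and $t_L$.

Writing $f_L=\sqrt b\,u$ and $U(z)=\int_{[0,z]}u\,d\nu$, eqs.~(\ref{fmodes}) become
\be
-\kappa^2b\,u'=m^2U,\qquad u'(L)=-t_R^2u(L),\qquad f_R=\frac{m\,U}{\kappa\sqrt b}.
\label{string}
\ee
This is a Sturm-Liouville problem with eigenvalues $m_0<m_1<\dots$. The standard fermion is
the lowest mode, and its mass $m_f=m_0$ is given by
\be
\frac{m_f^2}{\kappa^2}=\min_u\frac{\int b\,u'^2dz+t_R^2\,b(L)\,u(L)^2}{\int u^2d\nu}.
\label{rayleigh}
\ee
Its profile $u$ is positive and decreasing. The mass increases continuously with $t_R$,
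starting from $m_f=0$ and $u=1$ at $t_R=0$.

\section{Eliminating the heavy modes}
\label{s4}

Let us start from the fermions, and set $r_f=1/(t_R^2b(L))$. Integrating
eq.~(\ref{string}) from the right brane we obtain
\be
\frac{\kappa^2}{m^2}\,u(z)=\int G(z,z')\,u(z')\,d\nu(z'),\qquad
G(z,z')=r_f+\int_{\max(z,z')}^L\frac{dt}{b(t)} .
\ee
The kernel is continuous and defines a positive operator on $L^2(\nu)$, with eigenvalues
$\kappa^2/m_k^2$. The largest eigenvalue is at least the expectation value on the constant
function, and at most the trace $\int G(z,z)\,d\nu$. Exchanging the order of the
integrations we find
\be
r_f+\int_0^L\frac{N^2}{b}\,dz\ \le\ \frac{\kappa^2}{m_f^2}\ \le\
\sum_{k\ge0}\frac{\kappa^2}{m_k^2}=r_f+\int_0^L\frac Nb\,dz .
\label{two}
\ee
Trace formulas of this kind are classical for vibrating strings \cite{KacKrein}, and were
used for KK gauge bosons in a generic metric in \cite{HS}. The mass formula of \cite{BCDD}
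amounts to keeping only the term $r_f$. This is not enough when $b(L)$ is small, because
$t_R$ is free and can keep $r_f$ finite. The integrals in eq.~(\ref{two}) are what really
limits the mass.

We turn to the vector bosons. A massless doublet couples to the $n$-th mode with strength
$g_n=\int\chi_n\,d\nu=-\int N\chi_n'\,dz$. We define
\be
s=\int y\,d\nu,\qquad
c=1+\eps=\frac{g_0}{g_*}=\frac{1-s}{1-s_*},\qquad
\delta=\frac{M_W^2}{g_0^2}\sum_{n\ge1}\frac{g_n^2}{M_n^2}.
\label{obs}
\ee
At lowest order
\be
\eps\simeq s_*-s\simeq\int_0^Ly\,\big[\tilde g^2w\,(1-y)-b\big]\,dz ,
\ee
which is the new physics contribution $\eps_3^N$ of \cite{BCDD}. Thus global cancellation
means $\eps=0$ and local cancellation means $\nu=\nu_*$. The definition of $\eps_3^N$
beyond this order is conventional, and our upper bounds hold for any value of $\eps$. The
quantity $\delta$ is the ratio of the heavy and the $W$ contributions to the Fermi
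constant. At leading order it is the parameter $W$ of \cite{BPRS}; see \cite{Ideal}.

The functions $-\sqrt w\,\chi_n'/M_n$ form an orthonormal basis of $L^2(dz)$. The
components of $N/\sqrt w$ in this basis are $g_n/M_n$, and the first basis vector is
proportional to $N_*/\sqrt w$. Therefore
\be
N=cN_*+D,\qquad \int\frac{DN_*}{w}\,dz=0,\qquad
\int\frac{D^2}{w}\,dz=c^2\delta\int\frac{N_*^2}{w}\,dz .
\ee
So $\delta$ measures the distance from local cancellation, and it vanishes only for
$\nu=\nu_*$.

It is convenient to use $x=\chi(z)$ as a coordinate, so that the IR brane is at $x=0$ and
the left brane at $x=1$. We introduce
\be
\sigma(x)=\frac{M_W^2}{\chi'^2},\qquad \beta(x)=-\frac{dN}{dx}=\frac{b}{|\chi'|},\qquad
\lambda^2=\min_x\sigma(x).
\ee
Eq.~(\ref{key}) becomes $\beta_*=\sigma xN_*$. Moreover $\int_0^1N\,dx=1-s$, and the
measure $dz/w$ is proportional to $dx/N_*$. Hence
\be
\int_0^1\frac{D^2}{N_*}\,dx=c^2\delta\,(1-s_*),\qquad\mbox{and so}\qquad
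\|D\|\le c\sqrt\delta ,
\label{Dnorm}
\ee
where $\|\cdot\|$ is the norm of $L^2(dx)$. Finally eq.~(\ref{two}) reads
\be
M_W^2r_f+\int_0^1\frac{\sigma N^2}{\beta}\,dx\ \le\ \frac{\kappa^2M_W^2}{m_f^2}\ \le\
M_W^2r_f+\int_0^1\frac{\sigma N}{\beta}\,dx .
\label{twox}
\ee

In a monotonic background $|\chi'|=M_W^2F/w$ grows with $z$. Then $\sigma(x)$ is
non-decreasing and
\be
\lambda=\sqrt{\sigma(0)}=\frac{g_*^2\,w(L)}{(1-s_*)M_W}.
\ee
Since $w(L)$ sets, up to a loop factor, the strong coupling scale on the IR brane, a lower
bound on that scale is a lower bound on $\lambda$. In flat space $\lambda=\sin(M_WL)$,
which agrees at lowest order with the parameter $\lambda$ of \cite{FS,BCDD}.

\section{Bounds on the fermion masses}
\label{s5}

\subsection{Local cancellation in $\eps_3^N$}
\label{s5a}

Let $\nu=\nu_*$ in the Higgsless model. In this case $b_*(L)=0$ and the right endpoint is
singular, so we use a trial function which vanishes near it,
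$u=\max\{\ln(\chi/\eta),0\}$ with $0<\eta<1$. By eq.~(\ref{key}),
\be
\int b_*u'^2dz=M_W^2\int N_*(-u')\,dz=M_W^2\int u\,d\nu_* .
\ee
Since $\int u^2d\nu_*\ge(\int u\,d\nu_*)^2$, the variational principle gives
\be
m_f^2\le\frac{\kappa^2M_W^2}{\int u\,d\nu_*}\ \longrightarrow\ 0\qquad(\eta\to0).
\ee
This proves the result of \cite{BCDD} to all orders and for any boundary term at $z=L$. The
argument does not need $w$ to be regular at $z=L$. It only uses that $\nu_*$ is
normalizable and that $\chi$ vanishes there.

With a Higgs field on the brane, $\chi(L)$ is positive and $b_*$ is regular. We can then
insert eq.~(\ref{key}) in the trace (\ref{two}), whose integrand becomes a total
derivative. Using eq.~(\ref{cV}) we obtain the sum rule
\be
\sum_{k\ge0}\frac{\kappa^2M_W^2}{m_k^2}
=M_W^2r_f+\ln\frac1{\chi(L)}
=M_W^2r_f+\frac23\ln\frac1{c_V}-\ln(1-s_*) ,
\label{sumrule}
\ee
which is exact in every smooth metric. The lower bound in eq.~(\ref{two}) is evaluated in
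the same way, since $M_W^2\int N_*^2\,dz/b_*=\int\ln[\chi/\chi(L)]\,d\nu_*$. It shows that
the lowest mode alone saturates eq.~(\ref{sumrule}) to within $I_*$. Neglecting $s_*$ and
$I_*$, the largest mass compatible with local cancellation is therefore
\be
m_f^2\simeq\frac{3\kappa^2M_W^2}{2\ln(1/c_V)} .
\ee
It vanishes only logarithmically in the Higgsless limit. For $\kappa=1$, $M_W=80.4$ GeV and
$m_t=173$ GeV, the top quark needs $c_V\gtrsim0.72$.

The identity (\ref{key}) also controls the right-handed $Wtb$ coupling. We work to first
order in $m_b$, so that $u_b=1$, and to all orders in $m_t$. The left-handed coupling is
$g_L=\int u_t\chi_0\,d\nu_*$. From eqs.~(\ref{string}) and (\ref{key}), after an
integration by parts,
\be
g_R=\int f_R^tf_R^b\chi_0\,dz=-\frac{m_tm_b}{\kappa^2M_W^2}\int U_t\,\chi_0'\,dz
=\frac{m_tm_b}{\kappa^2M_W^2}\Big[g_L-\chi_0(L)\int u_t\,d\nu_*\Big].
\ee
Both $u_t$ and $\chi_0$ are decreasing, so Chebyshev's inequality gives
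$g_L\ge g_*\int u_t\,d\nu_*$. With eq.~(\ref{cV}) we conclude that, in every smooth metric,
\be
\frac{g_R}{g_L}\ \ge\ \frac{m_tm_b}{\kappa^2M_W^2}\,\big(1-c_V^{2/3}\big),
\label{gR}
\ee
with equality for $m_t\to0$. The corresponding coupling of the three site model was
computed in \cite{Three}. As an illustration, take $m_b=4.2$ GeV and the $b\to s\gamma$
limit $g_R/g_L\le4\times10^{-3}$ \cite{Larios} used in \cite{BCDD,Three}. Then $\kappa=1$
requires $c_V>0.94$, while $c_V\to0$ requires $\kappa>5$.

\subsection{Approximate local cancellation in $\eps_3^N$}
\label{s5b}

We return to the Higgsless model and allow $\delta>0$. The difficulty is that
eq.~(\ref{twox}) contains the derivative of $N$, whereas $\delta$ controls only $N$ itself.
We remove the derivative with a test function. Let $H(x)\ge0$ be Lipschitz, with
$H(0)=H(1)=0$, and put $\tau=\sqrt{\sigma H}$. Then
\be
\frac{\sigma N^2}{\beta}\ge2\tau N-H\beta,\qquad
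\int H\beta\,dx=\int H'N\,dx=c\int x\tau^2N_*\,dx+\int H'D\,dx ,
\ee
where $H'=dH/dx$ and we used $\beta_*=\sigma xN_*$. Eqs.~(\ref{Dnorm}) and (\ref{twox})
now give
\be
\frac{\kappa^2M_W^2}{m_f^2}\ \ge\ \int_0^1\big(2\tau N-c\,x\tau^2N_*\big)\,dx
-c\sqrt\delta\,\|H'\| .
\label{master}
\ee

Let us first consider a monotonic background. The function $\sigma$ may vary arbitrarily
fast, so we build $H$ as a Lipschitz envelope. Take $0\le\eta<1$ and a bounded, continuous,
positive and non-increasing function $\bar H$ on $(\eta,1)$. Extend it by zero on
$[0,\eta]$ and at $x=1$, and define for $K>0$
\be
H(x)=\min_{0\le t\le1}\big[\bar H(t)+K|x-t|\big].
\ee
Clearly $0\le H\le\bar H$ and $|H'|\le K$. Let $B$ be the set where $H<\bar H$. For
$x\in B$ the minimum is attained at some $t\neq x$, and $H$ is linear with slope $\pm K$
between $x$ and $t$. Thus $|H'|=K$ almost everywhere on $B$. On $(\eta,1]$, $H$ is the
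smaller of $K(x-\eta)$ and the non-increasing function
$\min_{t\ge x}[\bar H(t)+K(t-x)]$. It therefore first rises and then falls, so that
$\int_{H\le h}|H'|\,dx\le2h$ for every $h>0$. Denoting the length of a set by $|\cdot|$, we
obtain
\be
\big|B\cap\{H\le h\}\big|\le\frac{2h}K,\qquad \|H'\|^2\le2K\max H .
\label{env}
\ee
We make two choices of $\bar H$, suited to small and to large $\delta$.

\begin{itemize}
\item Take $\eta>0$ and $\bar H=1/(\sigma x^2)$, which is at most
$h_0=1/(\lambda^2\eta^2)$. With $K=8h_0/\eta$, eq.~(\ref{env}) gives $|B|\le\eta/4$ and
$\|H'\|\le4/(\lambda^2\eta^{5/2})$. Since $\tau$ vanishes for $x\le\eta$ and
$\tau\le1/x$, we have $|\int2\tau D\,dx|\le2c\sqrt{\delta/\eta}$. The function
$2\tau-x\tau^2$ is non-negative, and it equals $1/x$ on $E=(\eta,1)\setminus B$. Because
$N_*/x$ is decreasing and $\int_0^1(1-N_*)\,dx/x=I_*$,
\be
\int_0^1(2\tau-x\tau^2)N_*\,dx\ge\int_E\frac{N_*}x\,dx\ge\ln\frac1{\eta+|B|}-I_* .
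\ee
Eq.~(\ref{master}) becomes
\be
\frac{\kappa^2M_W^2}{c\,m_f^2}\ge\ln\frac4{5\eta}-I_*
-\frac{4\sqrt\delta}{\lambda^2\eta^{5/2}}-2\sqrt{\frac\delta\eta}.
\ee
We choose $\eta=(100\,\delta/\lambda^4)^{1/5}$, so that the last two terms are $-2/5$ and
$-\lambda^2\eta^2/5$. Since $\frac15\ln100+\ln\frac54+\frac25<1.55$, we get
\be
\frac{\kappa^2M_W^2}{m_f^2}\ \ge\ (1+\eps)
\Big[\frac15\ln\frac{\lambda^4}\delta-1.55-I_*-\frac{\lambda^2}5\Big].
\label{log}
\ee
If this choice gives $\eta\ge1$, the bracket is negative and eq.~(\ref{log}) holds
trivially.

\item Take $\eta=0$, $\bar H=1/\sigma$ and $K=2q/\lambda^2$, with $0<q\le1$. Now
$\tau\le1$, with equality at the interior points outside $B$, and $\tau^2\ge\lambda^2H$.
By eq.~(\ref{env}), for $0<t<q$ the set where $\tau^2\le t$ has length at most $t/q$. Since
$2\tau-\tau^2$ is increasing on $[0,1]$,
\be
\int_0^1(2\tau-\tau^2)\,dx\ge\frac1q\int_0^q(2\sqrt t-t)\,dt=\frac43\sqrt q-\frac q2 .
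\ee
We insert $H/c^2$ in eq.~(\ref{master}) and use $xN_*\le1$, $\int(1-N)\,dx=s$ and
$\|H'\|\le K$. This gives
\be
c\,\frac{\kappa^2M_W^2}{m_f^2}\ge\frac43\sqrt q-\frac q2-2s-\frac{2q\sqrt\delta}{\lambda^2}.
\ee
With $q=(1+4\sqrt\delta/\lambda^2)^{-2}$ we arrive at
\be
(1+\eps)\,\frac{\kappa^2M_W^2}{m_f^2}\ \ge\ \frac5{6\,(1+4\sqrt\delta/\lambda^2)}-2s .
\label{linear}
\ee
\end{itemize}

Eqs.~(\ref{log}) and (\ref{linear}) hold for every monotonic background, every $M(z)$ and
all values of $t_L$ and $t_R$. For instance, let $\kappa=1$, $\eps=0$ and $s\le0.02$. By
eq.~(\ref{linear}) the top mass then requires $\delta>0.3\,\lambda^4$, whatever the warp
factor is.

The logarithm in eq.~(\ref{log}) persists in a smooth background which is not monotonic. It
is enough to take, on $(\eta,1)$,
\be
H=\min\big\{\eta^{-3}(x-\eta),\ 1/(\sigma x^2),\ \eta^{-3}(1-x)\big\},
\ee
and $H=0$ elsewhere. Since $\sigma$ is positive and $C^1$, $H$ differs from
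$1/(\sigma x^2)$ on a set of length $O(\eta)$, and $\|H'\|^2=O(\eta^{-5})$. The steps
leading to eq.~(\ref{log}), with $\eta=\delta^{1/5}$, give
\be
\frac{\kappa^2M_W^2}{m_f^2}\ge(1+\eps)\Big[\frac15\ln\frac1\delta-C_1\Big]
\label{loggen}
\ee
for small $\delta$. Here and below the constants $C_i$ depend only on the gauge sector.

Let us now show that this behaviour is attained in every smooth background. Take
$\Phi(t)=t^2(1-t)^4/2$ on $[0,1]$, and $\Phi=0$ for $t>1$. We modify the ideal profile only
near the IR brane,
\be
N=N_*-\gamma\eta^2\,\Phi'(x/\eta),\qquad \beta=\beta_*+\gamma\eta\,\Phi''(x/\eta),
\label{constr}
\ee
with $0<\eta<1$. We have $\beta_*\ge k_0x$, where $k_0=\min\sigma N_*>0$. Since
$\Phi''(0)=1$, we can fix $\gamma>0$ so small that $k_0t+\gamma\Phi''(t)\ge k_1>0$ on
$[0,1]$. Then $\beta\ge k_1\eta$ for $x\le\eta$. Thus $b=\beta|\chi'|$ is positive and
$C^1$, and it comes from a continuous, bounded $M(z)$.

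The normalization is preserved because $\Phi'(0)=0$, and $\eps=0$ exactly because
$\int_0^1\Phi'dt=0$. The function $D=N-N_*$ is of order $\eta^2$ on an interval of length
$\eta$ and vanishes elsewhere, so eq.~(\ref{Dnorm}) gives $\delta\le C_2\eta^5$. For
$x>\eta$ we have $\sigma N/\beta=1/x$. Choosing $t_R$ so that $M_W^2r_f=1$, the upper bound
in eq.~(\ref{twox}) gives
\be
\frac{\kappa^2M_W^2}{m_f^2}\le1+\frac{\max\sigma}{k_1}+\ln\frac1\eta .
\label{attain}
\ee

Let $m_{\max}(\delta)$ be the supremum of $m_f$ over all $M(z)$, $t_L$ and $t_R$ for which
$\eps=0$ and the contact interaction does not exceed $\delta$. Combining
eq.~(\ref{loggen}) with eq.~(\ref{attain}) at $\eta=(\delta/C_2)^{1/5}$, we obtain, in
every smooth background,
\be
\boxed{\ \frac{\kappa^2M_W^2}{m_{\max}^2(\delta)}=\frac15\ln\frac1\delta+O(1),
\qquad\delta\to0 .\ }
\label{law}
\ee
All smaller masses are reached by lowering $t_R$. A fermion of mass $m_f\ll\kappa M_W$
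therefore forces only a contact interaction of order $\exp(-5\kappa^2M_W^2/m_f^2)$. For the
bottom quark and $\kappa=1$ the exponent is about $-1800$.

\subsection{Global cancellation in $\eps_3^N$}
\label{s5c}

Finally we put no restriction on $\delta$ and fix only $s=s_*-\eps(1-s_*)$. The background
is any smooth one. With the notation $(t)_+=\max(t,0)$, we use in eq.~(\ref{rayleigh}) the
trial function
\be
u(z)=\int_z^L\sqrt{(y-s)_+}\,dz' ,
\ee
which vanishes at $z=L$ and is equal to $u(0)$ wherever $y\le s$. Let $P$ be the
$\nu$-measure of this region. Since $s$ is the mean value of $y$,
\be
\int b\,u'^2dz=\int(y-s)_+\,d\nu=\int(s-y)_+\,d\nu\le sP,\qquad
\int u^2d\nu\ge u(0)^2P .
\ee
The factor $P$ cancels in the ratio. For all $M(z)$, $t_L$ and $t_R$ we obtain
\be
m_f\ \le\ \frac{\kappa\sqrt s}{\int_0^L\sqrt{(y-s)_+}\,dz}
\ \le\ \frac32\,\frac{\kappa M_W}\lambda\,\frac{\sqrt s}{(1-s)^{3/2}},
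\label{global}
\ee
where the second step uses $y'\le M_W/\lambda$. Flavour universality is not needed here,
since the bound applies to each doublet with its own value of $s$.

To see that the first inequality is optimal, take
\be
b=\frac{s\,(y+s)^{-1/2}}{\int y\,(y+s)^{-1/2}dz}.
\ee
This profile has the prescribed value of $s$. It satisfies $\int b\,dz<1$ provided that
$\int(y-s)(y+s)^{-1/2}dz>0$, which is true for small $s$. The upper bound in
eq.~(\ref{two}), with $N\le1$ and $t_R\to\infty$, then gives
\be
\sup m_f\ \ge\ \frac{\kappa\sqrt s}{\int_0^L\sqrt{y+s}\,dz}.
\label{globallow}
\ee

Let us set $\eps=0$ and take the limit of heavy resonances, $\tilde g\to0$ at fixed $w$. In
this limit $N_*\to1$ uniformly, and $y$ and $y'$ tend to $y_0$ and $y_0'$, where
$y_0(z)=\int_0^zw^{-1}dt\big/\int_0^Lw^{-1}dt$. By eq.~(\ref{key}),
$s=s_*=M_W^2\int N_*\,y(1-y)\,dz/y'$, which tends to zero. The two bounds (\ref{global})
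and (\ref{globallow}) then agree, and
\be
\frac{\sup m_f^2}{\kappa^2M_W^2}\ \longrightarrow\ {\cal C}
=\frac{\int_0^Ly_0(1-y_0)\,dz/y_0'}{\big(\int_0^L\sqrt{y_0}\,dz\big)^2}.
\label{C}
\ee
For $w\propto(1+kz)^{1-p}$ with $p\ge1$, letting subsequently $kL\to\infty$, we have
$y_0\to(z/L)^p$ and
\be
{\cal C}=\frac{p+2}8 .
\ee
There are three cases of interest.

\begin{itemize}
\item For $p=1$, that is for flat space or for the RS metric with
$g_5^2\propto e^{-A}$, the largest mass is $\sqrt{3/8}\,\kappa M_W\simeq49\,\kappa$ GeV. A
vanishing bulk mass gives $\kappa M_W/\sqrt3$, as follows from the formulas of \cite{FS}.
No profile can improve on this value by more than about $6\%$. The bound is also explicit
for a finite KK scale. With $\omega=M_WL$ we have $N_*=\cos M_W(L-z)$,
$\lambda=\sin\omega$ and
\be
s_*=1-\frac12\Big(\cos\omega+\frac\omega{\sin\omega}\Big)\le\frac{\omega^2}6 .
\ee
For $R^{-1}=1$ TeV and $\eps\ge0$, eq.~(\ref{global}) gives $m_f<50.6\,\kappa$ GeV. The top
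quark then needs $\kappa>3.4$ for every $M(z)$.

\item For $p=2$, the RS metric with constant $g_5$, the largest mass is
$\kappa M_W/\sqrt2\simeq57\,\kappa$ GeV, and the top quark needs $\kappa>3$.

\item For large $p$ the constant ${\cal C}$ is unbounded. The weak dependence on the
warping found in \cite{BCDD} for the RS metric is therefore not general. Global
cancellation alone gives no bound on $m_f/(\kappa M_W)$ which is uniform over monotonic
backgrounds. Some further input, such as the ratio $\delta/\lambda^4$ in
eq.~(\ref{linear}), is necessary.
\end{itemize}

\section{Conclusions}
\label{s6}

We have determined how large a fermion mass can be in a five dimensional Higgsless model
when $\eps_3$ is cancelled by delocalization. The vanishing of the masses under local
cancellation, found in \cite{BCDD}, holds to all orders in the mixings, but it is
approached only logarithmically. In every smooth background the largest mass behaves as
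$\kappa M_W[5/\ln(1/\delta)]^{1/2}$, so the light fermions can be massive and ideally
delocalized to any practical accuracy. For the top quark, on the other hand, a global
cancellation already excludes $\kappa=1$ in the flat and RS metrics with heavy resonances,
for all bulk mass profiles. In any other monotonic background $\kappa=1$ requires, for
small $s$, a contact interaction at least of order $\lambda^4$.

These results are at tree level. The upper bounds apply in particular to the constant bulk
mass of \cite{BCDD}. The profiles which saturate them need a $z$-dependent mass, and they
belong to the effective theory only as long as they vary slowly on the scale of its cutoff.
The strictly Higgsless limit does not describe the observed Higgs boson. When a brane Higgs
is included, eqs.~(\ref{sumrule}) and (\ref{gR}) constrain its coupling to the $W$ in every
smooth metric with local cancellation. We have not extended the bounds of
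sections~\ref{s5b} and \ref{s5c} to that case.

\end{document}
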